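\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\BB}{\mathbb B^+}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Propagation of smallness and nodal sets]{Propagation of smallness and nodal sets for fractional heat equations}
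\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $(\p_t-\Delta)^su+V(x,t)u=0$ for every $0<s<1$ and every bounded measurable potential. We prove that smallness propagates with a H\"older modulus from any cylinder $F\times[-1,0]$ whose base has Hausdorff dimension larger than $n-1$, and that this threshold is sharp. We also prove a Remez inequality on arbitrary measurable subsets of space-time, and we show that the nodal set has locally finite parabolic Hausdorff measure of codimension one. These are nonlocal counterparts of theorems of Logunov--Malinnikova and of Han--Lin. They apply in particular to $(-\Delta)^s+V(x)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A unique continuation theorem asserts that a nontrivial solution cannot vanish on a set which is too large. Two sharper questions stand behind any such statement. How large can the zero set actually be? And if a solution is only small on a given set, how small must it be elsewhere? It is the second, quantitative, property that is needed in observability inequalities and stability estimates, see e.g. \cite{EMZ}. For second order elliptic equations in divergence form with Lipschitz coefficients the answers are known. Nodal sets have locally finite $(n-1)$-dimensional measure \cite{HS}, and by a theorem of Logunov and Malinnikova \cite{LM} smallness propagates with a H\"older modulus from every set of dimension larger than $n-1$.

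The aim of this paper is to answer both questions for the nonlocal equation
\begin{equation}\label{e0}
H^su+V(x,t)u=0,\qquad 0<s<1,
\end{equation}
where $H=\p_t-\Delta_x$ in $\Rn\times\R$, $n\ge1$. The operator $H^s$ is the Fourier multiplier with symbol $(4\pi^2|\xi|^2+2\pi i\sigma)^s$, and $\Dom(H^s)$ consists of those $u\in L^2(\R^{n+1})$ for which $H^su\in L^2(\R^{n+1})$. Banerjee and Garofalo \cite{BG2} proved that a solution in $B_1\times(-1,0]$ which vanishes on $F\times(-1,0]$, with $|F|>0$, vanishes in $\Rn\times(-1,0]$, provided that $V\in C^1$, or $V\in C^2$ when $s<1/2$. Our main result makes this property quantitative, lowers the size of $F$ to the optimal dimension, and requires no regularity of $V$.

In the next three theorems $u\in\Dom(H^s)$ and $V$ are real-valued, and we assume that
\begin{equation}\label{hyp}
\text{\eqref{e0} holds and } |V|\le K \text{ a.e. in } B_4\times(-4,0),\qquad \|u\|\overset{def}{=}\|u\|_{L^2(\Rn\times(-\infty,0))}>0 .
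\end{equation}
Such a function is continuous in $B_4\times(-4,0]$. We denote by $\cH^d_\infty(F)=\inf\{\sum r_j^d\mid F\subset\bigcup B_{r_j}(x_j)\}$ the Hausdorff content of $F$.

\begin{thrm}[Propagation of smallness]\label{main}
Assume \eqref{hyp}, and let $n-1<d\le n$. There exists $C=C(n,s,d)\ge 3$ such that for every $F\subset B_1$ with $\cH^d_\infty(F)>0$ one has
\begin{equation}\label{holder}
\sup_{B_1\times[-1,0]}|u|\le e^{C(1+K^{1/s})}\Big(\sup_{F\times[-1,0]}|u|\Big)^{\theta}\,\|u\|^{1-\theta},\qquad \frac1\theta=C\log\frac{C}{\cH^d_\infty(F)} .
\end{equation}
\end{thrm}

The exponent $\theta$ does not depend on the potential. The theorem is false for $d=n-1$, and it is also false if $F\times[-1,0]$ is replaced by a single time slice, even with $F=B_1$, see Remark \ref{R:sharp}.

To treat sets which are not cylinders, we associate with a nonempty closed set $J\subset[-1,0]$ the number
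\[
N_J=1+K^{1/s}+\sup_{t\in J}\ \log^+\frac{\|u\|}{\sup_{B_1}|u(\cdot,t)|}.
\]
The next result says that in $B_1\times J$ the sublevel sets of $u$ obey the same bound as those of a polynomial of degree comparable to $N_J$.

\begin{thrm}[Remez inequality]\label{remez}
Assume \eqref{hyp} and $N_J<\infty$. Let $n-1<d\le n$, and let $\mu$ be a Borel measure in $\R^{n+1}$ such that
\begin{equation}\label{mu}
\mu(B_\ell(x)\times I)\le \ell^d\,|I|\qquad\text{for all balls } B_\ell(x)\text{ and all intervals } I.
\end{equation}
Then, with $C,c>0$ depending only on $n,s,d$,
\[
\mu\big(\{(x,t)\in B_1\times J\mid |u(x,t)|\le\ve\|u\|\}\big)\le C\ve^{c/N_J},\qquad 0<\ve<1 .
\]
In particular, $\|u\|\le (C/|E|)^{CN_J}\sup_E|u|$ for every $E\subset B_1\times J$ of positive Lebesgue measure.
\end{thrm}

We next describe the zero set. By a parabolic ball of radius $r$ we mean a set $B_r(x)\times(t-r^2,t+r^2)$. With respect to such balls $\R^{n+1}$ has dimension $n+2$.

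\begin{thrm}[Nodal sets]\label{nodal}
Assume \eqref{hyp} and $N_J\le N<\infty$. For every $0<r\le1$ the set $\{u=0\}\cap(B_1\times J)$ can be covered by $C(n,s,N)\,r^{-(n+1)}$ parabolic balls of radius $r$. Consequently,
\begin{equation}\label{slices}
\int_J\cH^{n-1}\big(\{x\in B_1\mid u(x,t)=0\}\big)\,dt\le C(n,s,N).
\end{equation}
Moreover, for every $\ve>0$ there exists $\beta=\beta(n,s,\ve)$ such that $(2N)^\beta r^{-(n+1+\ve)}$ balls suffice.
\end{thrm}

The constant $C(n,s,N)$ is not explicit, and we do not know whether it grows polynomially in $N$. The qualitative form of the result needs no lower bound on $u$.

\begin{cor}\label{C:ucp}
Let $u\in\Dom(H^s)$ solve \eqref{e0} in an open set $\Omega\subset\R^{n+1}$, with $V\in L^\infty_{loc}(\Omega)$, and let $t_*\in[-\infty,\infty]$ be the supremum of those $t$ for which $u=0$ a.e. in $\Rn\times(-\infty,t)$. Then in $\Omega\cap\{t>t_*\}$ the set $\{u=0\}$ has locally finite $(n+1)$-dimensional parabolic Hausdorff measure. If $u$ vanishes on $F\times(t_1,t_2)\subset\Omega$, where $F$ is compact and $\cH^{n-1}(F)=\infty$, then $u=0$ a.e. in $\Rn\times(-\infty,t_2)$.
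\end{cor}

To our knowledge, the time-independent case is also new.

\begin{cor}\label{C:ell}
Let $0\not\equiv u\in W^{s,2}(\Rn)$ solve $(-\Delta)^su+V(x)u=0$ in $B_4$, with $|V|\le K$. With $F$, $C$ and $\theta$ as in Theorem \ref{main},
\[
\sup_{B_1}|u|\le e^{C(1+K^{1/s})}\big(\sup_F|u|\big)^\theta\|u\|_{L^2(\Rn)}^{1-\theta}.
\]
Moreover, $\cH^{n-1}(\{u=0\}\cap B_1)$ is finite, and is bounded in terms of $n$, $s$, $K$ and $\|u\|_{L^2(\Rn)}/\sup_{B_1}|u|$.
\end{cor}

Let us compare these results with earlier work. For $(-\Delta)^s+V$, unique continuation from sets of positive measure was proved in \cite{FF} for differentiable potentials, and in \cite{GRSU} for bounded ones when $s\ge1/4$. Strong unique continuation for rough potentials was studied in \cite{Ru1}, and has recently been obtained for $V\in L^{n/2s}_{loc}$ in \cite{Pr}. Nodal sets were estimated in \cite{Ru2} in an analytic setting, and in \cite{STT} for $V=0$. For $H^s$, Audrito and Terracini \cite{AT} described the dimension and the stratification of the nodal set when $V=0$ and the vanishing order is assumed finite. For local parabolic equations, the measure of nodal sets was estimated in \cite{HL,HJ}, and uniqueness and observability from measurable sets were studied in \cite{EMZ,BZ,BM} and, very recently, in \cite{Zh,WZ}. See also \cite{MZ} for Schr\"odinger equations with singular potentials.

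Two obstacles prevent us from following \cite{LM}. The first is that the monotonicity formulas available for the extension problem of $H^s$, see \cite{BG1,ABDG}, differentiate the potential. We replace them with an integer-valued frequency, built on the Gaussian means of Poon \cite{Po} localised as in \cite{EFV,ABDG}. It rests on the spectral gaps of the equation in self-similar variables, an idea which for the heat equation goes back to \cite{Ch,Es}. The second obstacle is more serious. The hyperplane lemma of \cite{Lo}, which drives the induction in \cite{LM}, is false on the boundary of the extension: the polynomials $x_1^k$ and $t^k$ are traces of solutions whose frequency is maximal along an entire hyperplane.

Our substitute is a touching argument, Lemma \ref{L:high}. We show in Lemma \ref{L:three}(ii) that, where the frequency is nearly constant, the trace carries the whole Gaussian mass of the extension, up to a loss governed by the \emph{variation} of the frequency. It follows that at each point of nearly maximal frequency a Gaussian majorant almost touches $|u|$. The set of such points then satisfies an approximate exterior ball condition, and so it has codimension one. We iterate this fact with the counting of \cite{CNV}, using levels of frequency in geometric progression as in \cite{LM}. Bounded frequencies are handled by a covering argument in the spirit of \cite{NV,HJ}.

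The paper is arranged as follows. Section \ref{s:n} contains notation and preliminary facts. The frequency is constructed in Section \ref{s:f}, the covering lemmas are proved in Section \ref{s:c}, and the main results in Section \ref{s:m}. For further results on strong unique continuation and vanishing order for $H^s$ we refer to \cite{ArB,BGh,FPS}.

\section{Notations and preliminaries}\label{s:n}

Points of $\R^{n+1}$ are written $P=(x_P,t_P)$. We let $|P|_*=\max\{|x_P|,|t_P|^{1/2}\}$, so that $Q_r(P)=\{P'\mid|P'-P|_*<r\}$ is a parabolic ball. Points of the thick space are $X=(x,z)$, $z\ge0$, and we identify $x$ with $(x,0)$. We let $\BB_r(X_0)=\{X\mid |X-X_0|<r,\ z>0\}$ and $\BB_r=\BB_r(0)$. A constant is \emph{universal} if it depends only on $n$ and $s$. Unless stated otherwise, $C$ and $c$ are positive universal constants. We set
\[
a=1-2s,\qquad \mathscr B=z^{-a}\operatorname{div}_X(z^a\nabla_X),\qquad \p_z^aU=\lim_{z\to0^+}z^a\p_zU .
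\]

The extension of $u\in\Dom(H^s)$, see \cite{NS,ST}, is
\begin{equation}\label{ext}
U(x,z,t)=\frac{z^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-\frac{z^2}{4\tau}}\,\big(e^{\tau\Delta}u(\cdot,t-\tau)\big)(x)\,\frac{d\tau}{\tau^{1+s}} .
\end{equation}
The following lemma, a variant of the global uniqueness property in \cite{LLR}, is needed only for Corollary \ref{C:ucp}.

\begin{lemma}\label{L:past}
If $U(x,z,t_0)=0$ for all $x\in B_1$ and $0<z<z_1$, then $u=0$ a.e. in $\Rn\times(-\infty,t_0)$.
\end{lemma}

\begin{proof}
Let $\phi(x,\tau)=(e^{\tau\Delta}u(\cdot,t_0-\tau))(x)$. Since $|\phi(x,\tau)|\le C\tau^{-n/4}\|u(\cdot,t_0-\tau)\|_{L^2}$, the integral in \eqref{ext} converges absolutely for every $z>0$. In the variable $1/4\tau$ it is a Laplace transform evaluated at $z^2$. Hence for every $x\in B_1$ we have $\phi(x,\cdot)=0$ a.e. Using a countable dense set of points $x$, we see that for a.e. $\tau$ the analytic function $\phi(\cdot,\tau)$ vanishes in $B_1$, and thus in $\Rn$. It remains to recall that $e^{\tau\Delta}$ is injective on $L^2(\Rn)$.
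\end{proof}

The function $U$ has trace $u$, and $\p^a_zU$ is a constant multiple of $H^su$. From now on we change $t$ into $-t$, and we absorb that constant in $V$ and $K$. Under \eqref{hyp} the extension is then a weak solution of
\begin{equation}\label{exprob}
\p_tU+\mathscr BU=0\ \ \text{in }\BB_4\times(0,4),\qquad \p_z^aU=VU\ \ \text{on }B_4\times(0,4),
\end{equation}
see \cite[Corollary 4.6]{BG1}. This means that $U,\nabla U\in L^2(z^adXdt)$, and that
\[
\iint(U\varphi_t+\langle\nabla U,\nabla\varphi\rangle)z^adXdt+\iint_{\{z=0\}}VU\varphi\,dxdt=0
\]
for all smooth $\varphi$ with compact support in $\{|X|<4\}\times(0,4)$. Since \eqref{ext} is an average of contractions which involve only the past, we also have
\begin{equation}\label{L2}
\iint_{\BB_4\times(0,4)}U^2z^adXdt\le C\|u\|^2 .
\end{equation}
The proofs of Theorems \ref{main}, \ref{remez} and \ref{nodal} use nothing about $U$ except \eqref{exprob} and \eqref{L2}.

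We recall the trace inequality, see \cite{Ru1}: for every $\rho>0$,
\begin{equation}\label{trace}
\int_{\Rn}\varphi(x,0)^2dx\le C\rho^{2s}\int\big(\rho^{-2}\varphi^2+|\nabla\varphi|^2\big)z^adX .
\end{equation}
The potential is a small perturbation below the scale
\[
r_V=c_*(1+K)^{-1/2s}.
\]
Here $c_*\le1/2$ is a universal constant, which will be decreased finitely many times.

\begin{lemma}\label{L:reg}
A weak solution of \eqref{exprob} is continuous in $\{|X|<4,\ z\ge0\}\times[0,4)$. If $z_0\ge0$, $\rho\le r_V$ and $\BB_\rho(X_0)\times(t_0,t_0+\rho^2)\subset\BB_4\times(0,4)$, then
\[
U(X_0,t_0)^2\le\frac{C}{\rho^{n+3}(\rho+z_0)^a}\int_{t_0}^{t_0+\rho^2}\!\!\int_{\BB_\rho(X_0)}U^2z^adXdt .
\]
\end{lemma}

This is the De Giorgi--Nash--Moser theorem for \eqref{exprob}, see \cite[Theorem 5.1]{BG1}, combined away from $\{z=0\}$ with the classical interior estimate. Only the bound $K\rho^{2s}\le1$ on the potential is needed. Indeed, in Moser's iteration the boundary term is absorbed by \eqref{trace}. Once $U$ is bounded, it differs locally from the continuous Neumann heat potential of the bounded datum $VU$ by a solution with zero Neumann datum, whose even reflection is H\"older continuous by \cite{ChS}.

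By \eqref{L2}, Lemma \ref{L:reg} and the Caccioppoli inequality, after dividing $U$ by $(2+K)^{C}\|u\|$ we may assume that
\begin{equation}\label{norm}
|U|\le1\ \text{ in }\BB_3\times[0,3],\qquad \iint_{\BB_3\times(0,3)}|\nabla U|^2z^adXdt\le1 .
\end{equation}
We keep this normalisation, and we continue to write $u(x,t)=U(x,0,t)$. Let $0\le\chi\le1$ be a smooth radial function of $X$, equal to $1$ for $|X|\le2$ and supported in $\{|X|<3\}$. Then $W=\chi U$ satisfies in the whole half-space
\begin{equation}\label{W}
\p_tW+\mathscr BW=\Phi,\qquad\p_z^aW=VW,
\end{equation}
where $\Phi=2\langle\nabla\chi,\nabla U\rangle+U\mathscr B\chi$ vanishes for $|X|<2$, and $\int_0^3\!\int\Phi^2z^adXdt\le C$.

Write $Y=(y,\zeta)$. Let $\gamma$ be the probability measure proportional to $e^{-|Y|^2/4}\zeta^adY$ on $\{\zeta>0\}$, and $\gamma_0$ the one proportional to $e^{-|y|^2/4}dy$ on $\Rn$. The norms of $L^2(\gamma)$ and $L^2(\gamma_0)$ are both denoted by $\|\cdot\|_\gamma$, and $T$ is the trace on $\{\zeta=0\}$. For $P\in\overline B_1\times[0,1]$ and $r=e^\sigma\le r_V$ we define
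\[
v_P(\sigma)(Y)=W(x_P+rY,t_P+r^2),\qquad h(P,r)=\|v_P(\sigma)\|_\gamma\le1 .
\]
The errors caused by the cutoff will be measured by
\[
\cE(r)=e^{-1/(10r^2)},\qquad\text{and we let}\qquad h^*(P,r)=h(P,r)+\cE(r).
\]

\begin{lemma}\label{L:rough}
Let $P,P'\in\overline B_1\times[0,1]$ and $32r\le r_V$. For all $X$, and all $t\ge0$ with $|t-t_P|\le10r^2$,
\begin{equation}\label{rough}
|W(X,t)|\le Ce^{|X-x_P|^2/(200r^2)}\,h^*(P,32r).
\end{equation}
Consequently, if $|t_P-t_{P'}|\le r^2$,
\begin{equation}\label{comp}
h(P',r)\le Ce^{|x_P-x_{P'}|^2/r^2}\,h^*(P,32r).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=32r$. For $t\ge0$ with $-R^2/4\le t-t_P\le R^2$, put $\phi(t)=R^2+3(t-t_P)\in[R^2/4,4R^2]$ and $\widetilde W=e^{-|X-x_P|^2/2\phi}W$. The energy identity for \eqref{W} gives
\begin{align*}
-\frac12\frac d{dt}\int\widetilde W^2z^adX&\le-\int\Big(|\nabla\widetilde W|^2+\frac{|X-x_P|^2}{2\phi^2}\widetilde W^2\Big)z^adX\\
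&\qquad+K\int_{\{z=0\}}\widetilde W^2dx+e^{-\frac1{8R^2}}\int|\widetilde W\Phi|z^adX\\
&\le CR^{-2}\int\widetilde W^2z^adX+R^2e^{-\frac1{4R^2}}\int\Phi^2z^adX,
\end{align*}
where we used \eqref{trace} with $\rho=R$. Integrating backward from $t=t_P+R^2$, we find $\int\widetilde W^2z^adX\le CR^{n+1+a}h^*(P,R)^2$. If $|X-x_P|\le1/2$ and $|t-t_P|\le R^2/4$, Lemma \ref{L:reg} with $\rho=R/2$ now yields
\[
|W(X,t)|\le Ce^{5|X-x_P|^2/R^2}h^*(P,R).
\]
If $|X-x_P|>1/2$ this is trivial, since $|W|\le1\le e^{5/(4R^2)}\cE(R)$. This proves \eqref{rough}, and \eqref{comp} follows by integration.
\end{proof}

We next write \eqref{W} in self-similar variables. The operator $-2\mathscr B+\langle Y,\nabla\rangle$ with Neumann condition has in $L^2(\gamma)$ the orthonormal basis of eigenfunctions
\[
e_{\alpha m}(Y)=\phi_\alpha(y)\,b_m^{-1}L_m^{(-s)}(\zeta^2/4),\qquad\alpha\in\mathbb N_0^n,\ m\in\mathbb N_0,
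\]
with eigenvalues $|\alpha|+2m$, see also \cite{AT}. Here $\{\phi_\alpha\}$ is the Hermite basis of $L^2(\gamma_0)$, $L^{(-s)}_m$ is the Laguerre polynomial, and $b_m^2=L_m^{(-s)}(0)=\prod_{j=1}^m(1-s/j)$. Thus
\begin{equation}\label{bm}
Te_{\alpha m}=b_m\phi_\alpha,\qquad c(1+m)^{-s}\le b_m^2\le C(1+m)^{-s}.
\end{equation}
An integration by parts shows that the $e_{\alpha m}$ also form a complete orthogonal system in $W^{1,2}(\gamma)$, on which $T$ is bounded. Hence traces can be taken term by term. Testing \eqref{W}, we find that the coefficients of $v=v_P$ are locally absolutely continuous and satisfy
\begin{equation}\label{ode}
v_{\alpha m}'=(|\alpha|+2m)v_{\alpha m}+b_mg_\alpha+f_{\alpha m}.
\end{equation}
Here $g_\alpha$ and $f_{\alpha m}$ are the coefficients of $g=c_sr^{2s}V(x_P+ry,t_P+r^2)\,Tv$ and $f=2r^2\Phi(x_P+rY,t_P+r^2)$, and $c_s$ depends only on $s$. Since $|X-x_P|\ge1$ on the support of $\Phi$, we have
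\begin{equation}\label{gf}
\|g(\sigma)\|_\gamma\le CKe^{2s\sigma}\|Tv(\sigma)\|_\gamma,\qquad\int_{-\infty}^{\log r_V}\cE(e^\sigma)^{-2}\|f(\sigma)\|_\gamma^2\,d\sigma\le C.
\end{equation}
Finally, by \eqref{bm} and H\"older's inequality with exponent $2/s$,
\begin{equation}\label{sum}
\sum_{m:\ 2m\ne\nu}\frac{b_m^2}{|2m-\nu|}\le C\qquad\text{uniformly for }\nu\in\tfrac12\mathbb Z.
\end{equation}

\section{A frequency function for bounded potentials}\label{s:f}

We begin with two interpolation inequalities. It is essential that $C$ and $\kappa$ below do not depend on $\la$.

\begin{lemma}\label{L:three}
Let $P\in\overline B_1\times[0,1]$ and $0<r_1<r_2\le r_V$, and let $\la\in\frac12+\mathbb Z$ satisfy $\la\le1/(5r_2^2)$. Put $h_\la(r)=r^{-\la}h(P,r)$ and
\[
\mathsf S=h_\la(r_1)+h_\la(r_2),\qquad\mathsf T^2=\int_{\log r_1}^{\log r_2}e^{-2\la\sigma}\|Tv_P(\sigma)\|^2_\gamma\,d\sigma,\qquad\mathsf R=r_2^{-\la}\cE(r_2).
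\]
\begin{itemize}
\item[(i)] One has $\max_{[r_1,r_2]}h_\la+\mathsf T\le C(\mathsf S+\mathsf R)$.
\item[(ii)] If $r_1=r/e$ and $r_2=er$, then for a universal $\kappa\in(0,1)$,
\[
h_\la(r)\le C(1+|\la|)(\mathsf T+\mathsf R)^\kappa(\mathsf S+\mathsf R)^{1-\kappa}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma_i=\log r_i$, and let $\|\cdot\|_2$ denote the norm of scalar or vector-valued $L^2(\sigma_1,\sigma_2)$. Multiply $v_P,g,f$ by $e^{-\la\sigma}$, and call the products $\tilde v,\tilde g,\tilde f$. Since $r^{-\la}\cE(r)$ increases on $(0,r_2]$, \eqref{gf} gives
\begin{equation}\label{gf2}
\|\tilde g\|_2\le CKr_2^{2s}\,\mathsf T,\qquad\|\tilde f\|_2\le C\mathsf R .
\end{equation}
Let $\omega=|\alpha|+2m-\la$, so that $|\omega|\ge1/2$. We integrate \eqref{ode} starting from $\sigma_*=\sigma_2$ if $\omega>0$, and from $\sigma_*=\sigma_1$ if $\omega<0$. This gives $\tilde v=v^0+v^1$, where
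\[
v^0_{\alpha m}(\sigma)=e^{\omega(\sigma-\sigma_*)}\tilde v_{\alpha m}(\sigma_*),\qquad v^1_{\alpha m}(\sigma)=\int_{\sigma_*}^\sigma e^{-|\omega||\sigma-\sigma'|}(b_m\tilde g_\alpha+\tilde f_{\alpha m})(\sigma')\,d\sigma'.
\]
Clearly $\|v^0(\sigma)\|_\gamma\le\mathsf S$. By the Cauchy--Schwarz and Young inequalities and \eqref{sum}, for every $\alpha$ we have
\begin{gather*}
\sum_m|v^1_{\alpha m}(\sigma)|^2\le\sum_m\frac{b_m^2\|\tilde g_\alpha\|_2^2+\|\tilde f_{\alpha m}\|_2^2}{|\omega|}\le C\|\tilde g_\alpha\|_2^2+C\sum_m\|\tilde f_{\alpha m}\|_2^2,\\
\sum_mb_m\|v^1_{\alpha m}\|_2\le\sum_m\frac{b_m^2\|\tilde g_\alpha\|_2+b_m\|\tilde f_{\alpha m}\|_2}{|\omega|}\le C\|\tilde g_\alpha\|_2+C\Big(\sum_m\|\tilde f_{\alpha m}\|_2^2\Big)^{1/2},\\
\sum_mb_m\|v^0_{\alpha m}\|_2\le\sum_m\frac{b_m|\tilde v_{\alpha m}(\sigma_*)|}{|\omega|^{1/2}}\le C\Big(\sum_m|\tilde v_{\alpha m}(\sigma_*)|^2\Big)^{1/2}.
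\end{gather*}
Summing in $\alpha$, after squaring the last two lines, we obtain
\begin{equation}\label{duh}
\sup_\sigma\|v^1(\sigma)\|_\gamma+\|Tv^1\|_2\le C(\|\tilde g\|_2+\|\tilde f\|_2),\qquad\|Tv^0\|_2\le C\mathsf S .
\end{equation}
Hence $\mathsf T\le C(\mathsf S+\mathsf R)+CKr_V^{2s}\mathsf T$. If $c_*$ is small the last term is absorbed, and (i) follows.

To prove (ii), let $\sigma_0=\log r$. The series defining $G=Tv^0$ extends to a holomorphic function in the strip $|\operatorname{Re}\sigma-\sigma_0|<1$, with values in the complexified $L^2(\gamma_0)$. Since $\sum_me^{-|\omega|/2}\le C$, we have $\|G\|_\gamma\le C\mathsf S$ for $|\operatorname{Re}\sigma-\sigma_0|\le3/4$. By Cauchy's estimate, $\|G'\|_\gamma\le C\mathsf S$ on the segment $[\sigma_0-\frac12,\sigma_0+\frac12]$. On the other hand, \eqref{gf2} and \eqref{duh} give $\|G\|_2\le\mathsf T+\|Tv^1\|_2\le C(\mathsf T+\mathsf R)$. By the fundamental theorem of calculus, $\|G\|^2_\gamma\le C\mathsf S(\mathsf T+\mathsf R)$ on that segment. The two-constants theorem for the subharmonic function $\log\|G\|_\gamma$, together with (i), now gives
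\[
\|G(\sigma)\|_\gamma\le C\mathsf D,\qquad\mathsf D\overset{def}{=}(\mathsf T+\mathsf R)^\kappa(\mathsf S+\mathsf R)^{1-\kappa},
\]
for $|\operatorname{Re}\sigma-\sigma_0|\le\frac12$ and $|\operatorname{Im}\sigma|\le\pi$. For fixed $\alpha$ the numbers $\omega$ differ by nonzero integers, so Parseval's identity yields
\[
\sum_{\alpha,m}b_m^2e^{\pm\omega}|v^0_{\alpha m}(\sigma_0)|^2=\frac1{2\pi}\int_{-\pi}^\pi\|G(\sigma_0\pm\tfrac12+i\eta)\|_\gamma^2\,d\eta\le C\mathsf D^2 .
\]
Since $b_m^{-2}\le C(1+m)\le C(1+|\la|)e^{|\omega|}$, we infer $\|v^0(\sigma_0)\|_\gamma\le C(1+|\la|)\mathsf D$. Finally, $\|v^1(\sigma_0)\|_\gamma\le C(\mathsf T+\mathsf R)\le C\mathsf D$ by \eqref{duh} and (i).
\end{proof}

\emph{From here to the end of Section \ref{s:c} we assume that}
\begin{equation}\label{ass}
|U(x_0,z_0,t_0)|\ge e^{-N}\quad\text{for some }(x_0,t_0)\in\overline B_1\times[0,1],\quad0\le z_0\le\tfrac1{32},\quad N\ge r_V^{-2}.
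\end{equation}

\begin{lemma}\label{L:lower}
There exists a universal $c_0\in(0,1/e)$ such that, with
\[
r_0=c_0N^{-1/2},\qquad\cQ=\overline B_1\times\{t\in[0,1]\mid|t-t_0|\le r_0^2\},
\]
one has
\begin{equation}\label{lower}
h(P,r)\ge e^{-1/(1000r^2)}\qquad\text{for }P\in\cQ,\ 0<r\le er_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\rho\le r_V/e$, call $P$ \emph{$\rho$-good} if $h(P,\rho)\ge e^{-1/(100\rho^2)}$. Suppose that this holds, and choose $\la\in\frac12+\mathbb Z$ with $\frac1{50\rho^2}\le\la\le\frac1{5e^2\rho^2}$. Apply Lemma \ref{L:three}(i) with $r_1=r<\rho$ and $r_2=e\rho$. The terms at $r_2$ are at most $Ce^{-\la}\rho^{-\la}$, and for small $c_*$ this is less than $h_\la(\rho)/2$. Therefore $h_\la(\rho)\le Ch_\la(r)$, and so
\begin{equation}\label{poly}
\log\frac1{h(P,r)}\le\frac1{\rho^2}\log\frac{e\rho}r,\qquad0<r\le\rho .
\end{equation}
Let $\rho'=\vartheta\rho$, with $\vartheta$ small and universal. By \eqref{poly}, $h(P,\rho'/32)\ge e^{-1/(400\rho'^2)}$. If $|x_P-x_{P'}|\le10^{-3}$ and $|t_P-t_{P'}|\le(\rho'/32)^2$, then \eqref{comp} gives $h^*(P',\rho')\ge ce^{-1/(200\rho'^2)}$. Hence $P'$ is $\rho'$-good.

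Now let $\rho_0=(400N)^{-1/2}$ and $P_0=(x_0,t_0)$. By \eqref{ass} and \eqref{rough}, $h^*(P_0,\rho_0)\ge ce^{-3/(400\rho_0^2)}$, so $P_0$ is $\rho_0$-good. We take $2000$ steps in space, followed by one in time. With $\rho_1=\vartheta^{2001}\rho_0$, we find that every $P\in\overline B_1\times[0,1]$ with $|t_P-t_0|\le(\rho_1/32)^2$ is $\rho_1$-good. If $r_0$ is a small universal multiple of $\rho_1$, then \eqref{lower} follows from \eqref{poly}.
\end{proof}

In particular, for $P\in\cQ$ and $r\le er_0$ we have
\begin{equation}\label{negl}
h^*(P,r)\le2h(P,r),\qquad\cE(r)\le Cr\,h(P,r).
\end{equation}
Let $N_0=\lceil1/(500r_0^2)\rceil$. Thus $cN\le N_0\le CN$, and $N_0+1\le1/(300r_0^2)$ if $c_*$ is small. By Lemma \ref{L:three}(i) and \eqref{negl}, there is a universal $C_1\ge1$ such that for $P\in\cQ$ and $\la\in\frac12+\mathbb Z$, $\la\le N_0+\frac12$,
\begin{equation}\label{qc}
h_\la(r)\le C_1\max\{h_\la(r_1),h_\la(r_2)\},\qquad0<r_1\le r\le r_2\le er_0 .
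\end{equation}
For $P\in\cQ$ and $0<r\le r_0$ we define the \emph{frequency} $\cN(P,r)$ as the least integer $k\ge0$ such that
\begin{equation}\label{def}
h_{k+\frac12}(r'')\le C_1^2\,h_{k+\frac12}(r')\qquad\text{whenever }0<r'\le r''\le r .
\end{equation}

\begin{lemma}\label{L:freq}
The function $r\mapsto\cN(P,r)$ is nondecreasing and bounded by $N_0$. For $0<r_1\le r_2\le r_0$,
\begin{equation}\label{F}
c\Big(\frac{r_2}{r_1}\Big)^{\cN(P,r_1)-\frac12}\le\frac{h(P,r_2)}{h(P,r_1)}\le C\Big(\frac{r_2}{r_1}\Big)^{\cN(P,r_2)+\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity and the upper bound in \eqref{F} are part of the definition. Suppose that \eqref{def} fails for $r=r_1$ and some $0\le k\le N_0$. With $\la=k+\frac12$, we then have $h_\la(r'')>C_1^2h_\la(r')$ for some $r'\le r''\le r_1$. Applying \eqref{qc} to $r',r'',r_1$, we get $h_\la(r_1)>C_1h_\la(r')$. Applying it to $r',r_1,r_2$, we conclude that
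\[
h_\la(r_1)\le C_1h_\la(r_2),\qquad r_1\le r_2\le er_0 .
\]
For $k=N_0$, $r_1=r_0$ and $r_2=er_0$ this would give $h(P,r_0)\le C_1e^{-N_0}$, which contradicts \eqref{lower} if $c_*$ is small. Hence $\cN\le N_0$. If $\cN(P,r_1)\ge1$, the choice $k=\cN(P,r_1)-1$ gives the lower bound in \eqref{F}. If $\cN(P,r_1)=0$, we use \eqref{qc} with $\la=-\frac12$ and let the smallest radius tend to $0$.
\end{proof}

Where the frequency is constant, $u$ is close to a single polynomial. For a polynomial $q(x,t)$ we denote by $[q]$ the sum of the moduli of its coefficients. Homogeneity refers to the dilations $(x,t)\mapsto(rx,r^2t)$.

\begin{lemma}\label{L:tan}
For every integer $k\ge0$ there exists $C_k=C(n,s,k)$, and for every $\ve>0$ there exists $L(n,s,k,\ve)$, such that the following holds for $L\ge L(n,s,k,\ve)$. Let $P\in\cQ$, $L^2r_1\le r_2\le r_0$, and $\cN(P,r_1)=\cN(P,r_2)=k$. Then there is a homogeneous polynomial $q\not\equiv0$ of degree $k$ such that, for all $Lr_1\le r\le r_2/L$,
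\begin{gather}
C_k^{-1}[q]r^k\le h(P,r)\le C_k[q]r^k,\label{tan1}\\
|u(P')-q(P'-P)|\le\ve[q]r^k\qquad\text{for }P'\in\cQ,\ |P'-P|_*\le r.\label{tan2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w(\sigma)=e^{-k\sigma}v_P(\sigma)$ and $\delta(\sigma)=(e^\sigma/r_0)^{s/4}$. By \eqref{F},
\begin{equation}\label{slow}
\|w(\sigma')\|_\gamma\le Ce^{|\sigma-\sigma'|/2}\|w(\sigma)\|_\gamma,\qquad\sigma,\sigma'\in[\log r_1,\log r_2].
\end{equation}
Let $[\sigma,\sigma+1]$ lie in this interval. By Lemma \ref{L:three}(i) with $\la=k+\frac12$, and by \eqref{gf2} and \eqref{negl}, the $L^2(\sigma,\sigma+1)$ norms of $e^{-k\sigma'}g(\sigma')$ and $e^{-k\sigma'}f(\sigma')$ are at most $C\delta(\sigma)\|w(\sigma)\|_\gamma$. Let $\Pi_+,\Pi_0,\Pi_-$ be the projections on the eigenvalues $>k$, $=k$ and $<k$. We integrate \eqref{ode} and estimate the integral terms by \eqref{sum}, as we did for $v^1$. For $\Pi_0$ we use instead that $\alpha$ determines $m$. This gives
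\begin{align*}
\|\Pi_+w(\sigma)\|_\gamma&\le e^{-1}\|\Pi_+w(\sigma+1)\|_\gamma+C\delta(\sigma)\|w(\sigma)\|_\gamma,\\
\|\Pi_-w(\sigma+1)\|_\gamma&\le e^{-1}\|\Pi_-w(\sigma)\|_\gamma+C\delta(\sigma)\|w(\sigma)\|_\gamma,\\
\|\Pi_0w(\sigma')-\Pi_0w(\sigma)\|_\gamma&\le C\delta(\sigma)\|w(\sigma)\|_\gamma,\qquad\sigma\le\sigma'\le\sigma+1 .
\end{align*}
Let $I=[\log(Lr_1),\log(32r_2/L)]$, and let $p$ be the value of $\Pi_0w$ at the right endpoint of $I$. We iterate the first two inequalities $\lfloor\log(L/32)\rfloor$ times and use \eqref{slow}. This gives $\|w-\Pi_0w\|_\gamma\le CL^{-s/4}\|w\|_\gamma$ on $I$. Summing the third inequality over consecutive intervals gives $\|\Pi_0w-p\|_\gamma\le CL^{-s/4}\sup_I\|w\|_\gamma$ on $I$. For large $L$ we conclude that $p\ne0$ and
\begin{equation}\label{app}
\sup_I\|w-p\|_\gamma\le CL^{-s/4}\|p\|_\gamma .
\end{equation}

The function $\hat p(X,t)=t^{k/2}p(X/\sqrt t)$ is a polynomial in $x,z^2,t$ which solves \eqref{W} with $V=0$ and $\Phi=0$. Let $q(x,t)=\hat p(x,0,t)$. By \eqref{bm}, $T$ is injective on the range of $\Pi_0$, so $[q]$ and $\|p\|_\gamma$ are comparable, with constants depending on $k$. This proves \eqref{tan1}.

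Let $P'$ be as in \eqref{tan2}, and define $R$ by $t_{P'}+R^2=t_P+4r^2$, so that $3r^2\le R^2\le5r^2$. The image of $\gamma$ under $Y\mapsto x_{P'}+RY$ has a density with respect to its image under $Y\mapsto x_P+2rY$, and the $L^2$ norm of this density is at most $C$. Moreover, by \eqref{ode} with $\alpha=0$ and $m=0$, the Gaussian means of $\hat p$ about any point of $\{z=0\}$ equal its value at that point. Hence \eqref{app}, at $\sigma=\log2r$, gives
\[
\Big|\int v_{P'}(\log R)\,d\gamma-q(P'-P)\Big|\le C_kL^{-s/4}[q]r^k .
\]
By \eqref{rough}, $\|Tv_{P'}(\sigma)\|_\gamma\le Ch(P,32r)$ for $\sigma\le\log R$. We integrate the same equation \eqref{ode}, now for $v_{P'}$, over $(-\infty,\log R)$. Using \eqref{gf}, \eqref{negl} and the continuity of $W$, we get
\[
\Big|\int v_{P'}(\log R)\,d\gamma-u(P')\Big|\le CKr^{2s}h(P,32r)+C\cE(32r)\le C_kL^{-s/4}[q]r^k .
\]
This proves \eqref{tan2} for large $L$.
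\end{proof}

\begin{lemma}\label{L:point}
Let $P\in\cQ$. If $\Sigma(P)=\sum_{j\ge0}\cN(P,2^{-j}r_0)$ is finite, then $|u(P)|\ge e^{-C(N+\Sigma(P))}$. In particular, if $u(P)=0$, then $\cN(P,r)\ge1$ for all $r\le r_0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the first of the radii $2^{-j}r_0$ at which the frequency vanishes. For each preceding radius $r$, \eqref{F} gives $h(P,r)\le e^{C\cN(P,r)}h(P,r/2)$. Together with \eqref{lower}, this yields $h(P,\rho)\ge e^{-C(N+\Sigma(P))}$. Lemma \ref{L:tan} with $k=0$, $\ve=\frac12$, $r_2=\rho$ and $P'=P$ gives $|u(P)|\ge c\,h(P,\rho/L)\ge c\,h(P,\rho)$.
\end{proof}

\section{Covering the sets of large frequency}\label{s:c}

A solution of frequency $M$ at scale $r$ lives at distance about $\sqrt M\,r$ from the centre. Accordingly, we call an \emph{$(M,r)$-box} any set $B_{\sqrt Mr}(x)\times I$, where $I$ is an interval of length $r^2$. About $A^{n+2}$ boxes of type $(M,r/A)$ are needed to cover an $(M,r)$-box. The next lemma, which is the heart of the paper, gains a full power of $A$, uniformly in $M$.

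\begin{lemma}\label{L:high}
There exist universal $A_0$ and $C$ with the following property. Let $A\ge A_0$, $A^2\le M\le N_0$ and $Ar\le r_0$. Let $S\subset\cQ$ be contained in an $(M,r)$-box, and assume that
\[
(1-A^{-2})M\le\cN(P,r/A)\le\cN(P,Ar)\le M\qquad\text{for all }P\in S.
\]
Then $S$ can be covered by $CA^{n+1}$ boxes of type $(M,r/A)$.
\end{lemma}

\begin{proof}
Splitting $S$ into $50$ parts, we may assume that $|t_P-t_{P'}|\le r^2/50$ for $P,P'\in S$. Since $\log M\le\sqrt M\le M/A$, any factor $CM^C$ can be absorbed in $e^{CM/A}$. Since also $(1+M/A^2)\log A\le2M/A$, we obtain from \eqref{F}
\begin{equation}\label{pinch}
e^{-CM/A}\le\frac{h(P,\rho)}{(\rho/r)^M\,h(P,r)}\le e^{CM/A},\qquad P\in S,\quad r/A\le\rho\le Ar .
\end{equation}
If $P\in S$, $32\rho\le Ar$ and $e^\sigma\le e\rho$, then \eqref{rough} and \eqref{F} give $|v_P(\sigma)(Y)|\le e^{CM}e^{|Y|^2/25}h(P,\rho)$. We can therefore fix a universal $\Lambda$ such that, for these $P$, $\rho$ and $\sigma$,
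\begin{equation}\label{tail}
\big\|\mathbf 1_{\{|Y|>\Lambda\sqrt M\}}v_P(\sigma)\big\|_\gamma+\big\|\mathbf 1_{\{|y|>\Lambda\sqrt M\}}Tv_P(\sigma)\big\|_\gamma\le e^{-5M}h(P,\rho).
\end{equation}

\emph{Step 1: the heights at different points of $S$ agree.} Let $P,P'\in S$ and $R'=Ar/32$. Define $R$ by $t_P+R^2=t_{P'}+R'^2$, so that $|R/R'-1|\le CA^{-2}$. Both $h(P,R)$ and $h(P',R')$ are Gaussian norms of the same time slice of $W$. By \eqref{tail}, at least half of $h(P',R')^2$ comes from the set $|X-x_{P'}|\le\Lambda\sqrt MR'$. Since $|x_P-x_{P'}|\le2\sqrt Mr$, on this set we have
\[
\frac{|X-x_P|^2}{4R^2}\le\frac{|X-x_{P'}|^2}{4R'^2}+\frac{CM}A .
\]
Hence $h(P',R')\le e^{CM/A}h(P,R)$, and \eqref{pinch} gives
\begin{equation}\label{same}
h(P',r)\le e^{CM/A}h(P,r).
\end{equation}

\emph{Step 2: a contact point.} Fix $P\in S$. We apply Lemma \ref{L:three}(ii) with $\la=\lfloor M\rfloor+\frac12$. By \eqref{pinch}, $\mathsf S\le e^{CM/A}h_\la(r)$. By \eqref{lower} and $M\le1/(300r^2)$,
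\[
\mathsf R\le e^{-1/(100r^2)}h_\la(r)\le e^{-3M}h_\la(r).
\]
The lemma therefore gives $\mathsf T+\mathsf R\ge e^{-CM/A}h_\la(r)$. By \eqref{tail}, the region $|y|>\Lambda\sqrt M$ contributes at most $e^{-3M}h_\la(r)$ to $\mathsf T$. If $A_0$ is large, the region $|y|\le\Lambda\sqrt M$ thus contributes at least $e^{-CM/A}h_\la(r)$. Its Lebesgue measure is $CM^{n/2}$. Consequently there is a point $(\bar x,\bar t)$, with $\bar t=t_P+\rho^2$, $r/e\le\rho\le er$ and $|\bar x-x_P|\le\Lambda\sqrt M\rho$, such that
\begin{equation}\label{touch}
|W(\bar x,0,\bar t)|\ge e^{-CM/A}\Big(\frac\rho r\Big)^Me^{\frac{|\bar x-x_P|^2}{8\rho^2}}\,h(P,r).
\end{equation}
Since $\sqrt Mr\le1/A$, for large $A_0$ we have $|\bar x|\le5/4$.

\emph{Step 3: the majorant from any other point.} Let $P'\in S$, and write $\bar t=t_{P'}+\rho'^2$. Then $r/3\le\rho'\le3r$ and $|\bar x-x_{P'}|\le C\sqrt Mr$. We apply Lemma \ref{L:reg} at $(\bar x,0,\bar t)$ with radius $\rho'/\sqrt M$. In the corresponding cylinder $W=U$, the times are $t_{P'}+R^2$ with $\rho'^2\le R^2\le(1+\frac1M)\rho'^2$, and
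\[
\frac{|X-x_{P'}|^2}{4R^2}\le\frac{|\bar x-x_{P'}|^2}{4\rho'^2}+C .
\]
Also $h(P',R)\le Ch(P',\rho')$ by \eqref{F}. Using \eqref{pinch}, we find
\begin{equation}\label{major}
|W(\bar x,0,\bar t)|\le CM^{\frac{n+2}4}e^{\frac{|\bar x-x_{P'}|^2}{8\rho'^2}}h(P',\rho')\le e^{CM/A}\Big(\frac{\rho'}r\Big)^Me^{\frac{|\bar x-x_{P'}|^2}{8\rho'^2}}\,h(P',r).
\end{equation}

\emph{Step 4: an exterior ball.} We pass to the coordinates $\xi=x/(\sqrt Mr)$, $\tau=t/r^2$, in which we use the Euclidean norm of $\R^{n+1}$. Let $(\bar\xi,\bar\tau)$ be the contact point of $P$, and put
\[
\psi(\xi,\tau)=\frac12\log(\bar\tau-\tau)+\frac{|\bar\xi-\xi|^2}{8(\bar\tau-\tau)} .
\]
Together, \eqref{same}, \eqref{touch} and \eqref{major} say that
\[
\psi(P)\le\psi(P')+C/A\qquad\text{for every }P'\in S .
\]
On the convex hull of $S$ we have $\frac19\le\bar\tau-\tau\le9$ and $|\bar\xi-\xi|\le C$, so $|D^2\psi|\le C$ there. The identity
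\[
2|\nabla_\xi\psi|^2-\p_\tau\psi=\frac1{2(\bar\tau-\tau)}
\]
shows that $|\nabla_{\xi,\tau}\psi|\ge c$. By Taylor's formula, the unit vector $\nu_P=-\nabla\psi(P)/|\nabla\psi(P)|$ satisfies
\begin{equation}\label{ball}
\langle\nu_P,P'-P\rangle\le C_2|P'-P|^2+C_2/A,\qquad P'\in S,
\end{equation}
with a universal $C_2$.

Divide $S$ into a universal number of classes of diameter at most $1/(4C_2)$, in each of which $|\nu_P-\nu|\le1/4$ for a fixed unit vector $\nu$. For $P,P'$ in one class we use \eqref{ball} at both points, and obtain $|\langle\nu,P'-P\rangle|\le\frac12|P'-P|+C_2/A$. If $\pi$ is the projection on $\nu^\perp$, this gives
\[
|P'-P|\le2|\pi(P'-P)|+2C_2/A .
\]
Each class is thus covered by $CA^n$ Euclidean balls of radius $1/A$. In the original coordinates, each such ball is covered by $CA$ boxes of type $(M,r/A)$.
\end{proof}

For bounded frequencies we can cover at all scales with no loss in the exponent.

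\begin{lemma}\label{L:low}
For every integer $k\ge0$ there exists $D_k=D(n,s,k)$ with the following property. Let $0<r\le\rho\le r_0$, let $S\subset\cQ$ be contained in a parabolic ball of radius $\rho$, and assume that
\[
1\le\cN(P,r)\le\cN(P,\rho)\le k\qquad\text{for all }P\in S.
\]
Then $S$ can be covered by $D_k(\rho/r)^{n+1}$ parabolic balls of radius $r$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being empty. In this proof constants may depend on $k$. For $P\in S$ let $r_P$ be the infimum of those $r'\in[r,\rho]$ with $\cN(P,r')=k$, and let $r_P=\rho$ if there are none. If $r_P>r$, then $\cN(P,r')\le k-1$ for $r'<r_P$. Put $\rho_j=2^{-j}\rho$ and $S_j=\{P\in S\mid\rho_{j+1}<r_P\le\rho_j\}$, and let $T_j$ be a maximal $\rho_j$-separated subset of $S_j$ for the distance $|\cdot|_*$.

For $P\in T_j$, the set $S_j\cap Q_{\rho_j}(P)$ is covered by $C(\rho_j/r)^{n+1}$ balls of radius $r$. This is trivial if $\rho_{j+1}\le r$, and otherwise it follows from the induction hypothesis at scale $\rho_{j+1}$. It is thus enough to prove that
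\begin{equation}\label{pack}
\sum_{j\ge0}\rho_j^{n+1}\,\#T_j\le C\rho^{n+1}.
\end{equation}

\emph{Step 1: a finite family of models.} Let $q_0$ be a homogeneous polynomial of degree $k$ with $[q_0]=1$, and let $E=\{Z\in\R^{n+1}\mid q_0(\cdot+Z)=q_0\}$. A polynomial with period $Z=(\xi,\tau)$ is constant in the direction $Z$. By homogeneity, this means that $\langle\xi,\nabla_xq_0\rangle=0$ and $\tau\p_tq_0=0$. Hence $E$ is $E'\times\{0\}$ or $E'\times\R$ for a subspace $E'\subset\Rn$, and its parabolic dimension $\dim_*E$ is respectively $\dim E'$ or $\dim E'+2$. Since $k\ge1$, there are two cases:
\[
\dim_*E\le n;\qquad\text{or}\qquad\dim_*E=n+1,\quad q_0=\pm\langle\xi_0,x\rangle^k,\quad\{q_0=0\}=E .
\]
Let $\pi$ be the orthogonal projection on $E$, which commutes with the dilations. The compact set $\Gamma=\{Z\mid|Z|_*=1,\ |\pi Z|_*\le\frac12\}$ does not meet $E$. So there are $\eta>0$ and a neighbourhood $\mathcal U$ of $q_0$ such that, for $q\in\mathcal U$ and $Z\in\Gamma$,
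\begin{equation}\label{eta}
[q(\cdot+Z)-q]\ge\eta,\qquad\text{and in the second case also}\qquad|q(Z)|\ge\eta .
\end{equation}
Finitely many such neighbourhoods cover the sphere $[q]=1$ of homogeneous polynomials of degree $k$, and we may use the same $\eta$ for all of them.

We take $\ve$ small compared with $\eta$, and $L\ge\ve^{-2}$ as in Lemma \ref{L:tan}. The indices with $2L^2\rho_j>\rho$ contribute at most $C\rho^{n+1}$ to \eqref{pack}, and we discard them. For the remaining points, Lemma \ref{L:tan} gives polynomials $q_P$ for which \eqref{tan1} and \eqref{tan2} hold at all scales in $[2Lr_P,\rho/L]$. We divide these points into a bounded number of classes of parabolic diameter at most $\rho/(32L)$, in each of which $q_P/[q_P]$ belongs to a single $\mathcal U$. It suffices to prove \eqref{pack} for one class, and from now on we discard the others.

\emph{Step 2: separation.} Let $P,P'$ belong to the class. Put $\ell=|P'-P|_*$ and, if $\ell>0$, let $Z$ be the dilate of $P'-P$ with $|Z|_*=1$. We claim the following.
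\begin{itemize}
\item[(a)] If $\ell\ge2L\max\{r_P,r_{P'}\}$, then $|\pi(P'-P)|_*\ge\ell/2$.
\item[(b)] If $\dim_*E=n+1$, the same conclusion holds when $\ell\ge2L\min\{r_P,r_{P'}\}$.
\item[(c)] One has $r_P\le C(L)(r_{P'}+\ell)$.
\end{itemize}
In the proofs of (a) and (b) the constants do not depend on $\ve$ or $L$.

For (a), we use \eqref{tan2} at $P$ with radius $\ell$, and at $P'$ with radius $2\ell$. The set $\cQ\cap Q_\ell(P)$ contains a parabolic ball of radius $c\ell$. By rescaling and the equivalence of norms on polynomials of bounded degree,
\[
[q_P(\cdot+Z)-q_{P'}]\le C\ve([q_P]+[q_{P'}]).
\]
The terms of degree $k$ give the same bound for $[q_P-q_{P'}]$. Hence $[q_P(\cdot+Z)-q_P]\le C\ve[q_P]$, and $Z\notin\Gamma$ by \eqref{eta}.

For (b), suppose that $\ell\ge2Lr_P$, so that $\ell\ge2Lr$. We use in turn \eqref{rough}, then \eqref{F} with $\cN(P',r)\ge1$, then \eqref{comp} and \eqref{tan1}:
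\[
|u(P')|\le Ch(P',r)\le C(r/\ell)^{1/2}h(P',\ell)\le CL^{-1/2}h(P,32\ell)\le C\ve[q_P]\ell^k .
\]
By \eqref{tan2} we get $|q_P(Z)|\le C\ve[q_P]$, and again $Z\notin\Gamma$.

For (c), let $\ell_1=64L(r_{P'}+\ell)$ and $\ell_2=r_P/(32L)$. We may assume that $\ell_2>\ell_1$, so that $r_P>r$ and $\cN(P,\ell_2)\le k-1$. By \eqref{comp}, used in both directions, and by \eqref{tan1} at $P'$, the number $h(P,\ell_i)$ is comparable to $[q_{P'}]\ell_i^k$ for $i=1,2$. Now \eqref{F} gives $(\ell_2/\ell_1)^k\le C(\ell_2/\ell_1)^{k-1/2}$, that is, $\ell_2\le C\ell_1$.

\emph{Step 3: packing.} Now $\ve$ and $L$ are fixed. With each $P\in T_j$ we associate the ball $E\cap Q_{c_1\rho_j}(\pi P)$, where $c_1\le1$ is small. Its measure in $E$ is comparable to $\rho_j^{\dim_*E}$, and all these balls lie in a ball of radius $2\rho$. If two balls with the same index $j$ meet, then $|P-P'|_*\le C\rho_j$ by (a). Since $T_j$ is $\rho_j$-separated, the balls with a given index have bounded overlap. When $\dim_*E\le n$ this gives $\#T_j\le C2^{jn}$, and \eqref{pack} follows.

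Suppose that $\dim_*E=n+1$. Let $P\in T_j$ and $P'\in T_{j'}$, with $j'-j$ larger than a suitable constant. By (c), $|P-P'|_*\ge c\rho_j\ge2Lr_{P'}$. By (b), $|\pi(P-P')|_*\ge c\rho_j/2$, so for small $c_1$ the two balls are disjoint. Thus the whole family has bounded overlap, which again gives \eqref{pack}.
\end{proof}

Combining the two lemmas, we obtain an estimate whose constant depends only on the \emph{ratio} of the frequencies.

\begin{prop}\label{P:cover}
For every $\ve>0$ there exist $C_\ve$ and $\beta\ge n/2$, depending only on $n,s,\ve$, such that for all $0<r\le r_0$ and all real $1\le k\le N_0$, the set $\{P\in\cQ\mid\cN(P,r)\ge k\}$ can be covered by
\[
C_\ve\Big(\frac{N_0}k\Big)^\beta\Big(\frac{r_0}r\Big)^{n+1+\ve}
\]
boxes of type $(k,r)$.
\end{prop}

\begin{proof}
Let $A\ge A_0$ be an integer to be chosen, and assume first that $k\ge A^2$. Put $r_j=A^{-j}r_0$ and $M_i=(1-A^{-2})^iN_0$. At the cost of a factor $CA^{n+2}$, we may assume that $r=r_m$ for some $m\ge0$. For $P$ in the set and $0\le j\le m$, define $i_j$ by $M_{i_j+1}<\cN(P,r_j)\le M_{i_j}$. Then
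\[
0\le i_0\le i_1\le\dots\le i_m\le i_*\overset{def}{=}\lfloor A^2\log(N_0/k)\rfloor .
\]
There are at most $2^{m+1+i_*}$ such sequences. We fix one, and cover the corresponding points successively by $(M_{i_j},r_j)$-boxes.

Since $N_0r_0^2\ge c$, for $j=0$ we need $C(N_0/M_{i_0})^{n/2}$ boxes. To pass from $j$ to $j+1$, we first cover the points in each box by boxes of type $(M_{i_j},r_{j+1})$. If $j\ge1$ and $i_{j-1}=i_{j+1}$, then $CA^{n+1}$ boxes suffice by Lemma \ref{L:high}. For the other values of $j$, of which there are at most $2i_*+1$, we use $CA^{n+2}$ boxes. We then cover each new box by $C(M_{i_j}/M_{i_{j+1}})^{n/2}$ boxes of type $(M_{i_{j+1}},r_{j+1})$. At the end we pass in the same way to boxes of type $(k,r)$. Summing over the sequences, the total is at most
\[
(2C_3)^{m+2}A^{(n+1)m+1}(2A^2)^{i_*}(N_0/k)^{n/2},
\]
where $C_3$ is universal. Choosing $A$ with $A^\ve\ge2C_3$, we obtain the claim for $k\ge A^2$.

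For $k<A^2$ it suffices to treat $k=1$, with parabolic balls in place of boxes. Let $\rho_j=2^{-j}r_0$; we may assume that $r=\rho_m$. The points with $\cN(P,r)\ge A^2$ have just been covered. We classify the others according to the first $j\le m$ for which $\cN(P,\rho_j)<A^2$. The points with a given $j$ lie in $C_\ve N_0^\beta2^{j(n+1+\ve)}$ parabolic balls of radius $\rho_j$. This is trivial for $j=0$, and for $j\ge1$ it follows from the first part at scale $\rho_{j-1}$. In each of these balls we apply Lemma \ref{L:low} with $k=A^2$. The total number of balls of radius $r$ is at most
\[
C_\ve N_0^\beta\sum_{j=0}^m2^{j(n+1+\ve)}2^{(m-j)(n+1)}\le C_\ve N_0^\beta\,2^{m(n+1+\ve)}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{remez} and \ref{nodal}}\label{s:m}

We keep the reversed time and the normalisation \eqref{norm}. We first estimate the sublevel sets in a single slab $\cQ$.

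\begin{prop}\label{P:sub}
Assume \eqref{ass}, and let $\mu$ satisfy \eqref{mu} with $n-1<d\le n$. Then, with $C$ and $c$ depending only on $n,s,d$,
\[
\mu(\{P\in\cQ\mid|u(P)|\le\ve\})\le C\ve^{c/N}r_0^2,\qquad0<\ve<1 .
\]
\end{prop}

\begin{proof}
Let $\delta=(d-n+1)/2>0$, and let $\beta$ correspond to $\delta$ in Proposition \ref{P:cover}. We regard $\mu$ as an outer measure. Since $N_0r_0^2\le1$, a $(k,r)$-box with $k\le N_0$ has measure at most $(r/r_0)^{d+2}r_0^2$. Therefore
\[
\mu(\{P\in\cQ\mid\cN(P,2^{-j}r_0)\ge k\})\le C(N_0/k)^\beta\,2^{-\delta j}r_0^2,\qquad1\le k\le N_0 .
\]
As $\cN$ is an integer, this holds also for $0<k<1$. For an integer $m\ge0$ let
\[
E_m=\bigcup_{j\ge m}\Big\{P\in\cQ\ \Big|\ \cN(P,2^{-j}r_0)\ge2^{-\frac{\delta(j-m)}{2\beta}}N_0\Big\}.
\]
Then
\[
\mu(E_m)\le Cr_0^2\sum_{j\ge m}2^{\delta(j-m)/2}2^{-\delta j}\le C2^{-\delta m}r_0^2 .
\]
If $P\in\cQ\setminus E_m$, then $\Sigma(P)\le(m+C)N_0$. By Lemma \ref{L:point}, $|u(P)|>e^{-C_4(m+1)N}$, with $C_4=C_4(n,s,d)$. We conclude by taking the largest $m$ for which $e^{-C_4(m+1)N}\ge\ve$. If there is none, then $\ve^{1/N}\ge e^{-C_4}$, and it suffices to use $\mu(\cQ)\le Cr_0^2$.
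\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=\max_{\overline B_1\times[0,1]}|u|\le1$. We may assume that $M>0$. Then \eqref{ass} holds at a maximum point, with $z_0=0$ and $N=r_V^{-2}+\log(1/M)$. By Frostman's lemma \cite[Theorem 8.8]{Ma}, there is a measure $\nu$ on $\overline F$ with $\nu(B_\ell(x))\le\ell^d$ for all balls and $\nu(\overline F)\ge c\,\cH^d_\infty(F)$. The measure $\mu=\nu\otimes dt$ satisfies \eqref{mu}, and $\mu(\cQ)\ge c\,\cH^d_\infty(F)r_0^2$. Let $1/\theta=C\log(C/\cH^d_\infty(F))$, with $C$ large. By Proposition \ref{P:sub}, the set $\{|u|\le e^{-N/\theta}\}$ does not have full $\mu$-measure in $\cQ$. Since $u$ is continuous, it follows that $\sup_{F\times[0,1]}|u|\ge e^{-N/\theta}$. In other words,
\[
M\le e^{r_V^{-2}}\Big(\sup_{F\times[0,1]}|u|\Big)^\theta .
\]
Since $r_V^{-2}+\log(2+K)\le C(1+K^{1/s})$, undoing the normalisation gives \eqref{holder}.
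\end{proof}

\begin{proof}[Proof of Theorem \ref{remez}]
For every $t_0\in-J$, hypothesis \eqref{ass} holds with $z_0=0$ and $N=CN_J$. The set $B_1\times(-J)$ is covered by at most $Cr_0^{-2}$ of the corresponding slabs $\cQ$. The normalisation divides $u$ by a number not smaller than $\|u\|$, so the first assertion follows by summing Proposition \ref{P:sub} over these slabs. For the second we take $d=n$, let $\mu$ be a multiple of Lebesgue measure, and let $\ve$ decrease to $\sup_E|u|/\|u\|$. If this number is at least $1$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
We use the same slabs, with $CN$ in place of $CN_J$, so that $r_0^{-2}\le CN$. If $r>r_0$, the whole cylinder is covered by $Cr_0^{-1}r^{-(n+1)}$ balls. Let $r\le r_0$. By Lemma \ref{L:point}, every zero of $u$ in a slab $\cQ$ satisfies $1\le\cN(P,r)\le\cN(P,r_0)\le N_0$. We cover $\cQ$ by $Cr_0^{-n}$ parabolic balls of radius $r_0$, and apply Lemma \ref{L:low} with $k=N_0$ in each of them. This gives the first covering. Proposition \ref{P:cover} with $k=1$ gives the second.

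For the first covering, let $m_r(t)$ be the number of balls which meet the slice at time $t$. Then $\int r^{n-1}m_r(t)\,dt\le2C(n,s,N)$. The integrand in \eqref{slices} is at most $C\liminf_{j\to\infty}2^{-j(n-1)}m_{2^{-j}}(t)$, so \eqref{slices} follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ucp}]
Take a point of $\Omega\cap\{t>t_*\}$. After a translation and a parabolic dilation, we may assume that it is $(0,-\frac12)$ and that \eqref{hyp} holds. By Lemma \ref{L:past}, $U(x_0,z_0,-\frac12)\ne0$ for some $x_0\in B_1$ and $0<z_0<\frac1{32}$. Thus, after reversing time, \eqref{ass} holds with some finite $N$, and $\cQ$ is a neighbourhood of the given point. The preceding proof shows that $\{u=0\}\cap\cQ$ has finite $(n+1)$-dimensional parabolic Hausdorff measure, and that almost all of its time slices have finite $\cH^{n-1}$ measure.

For the last assertion, suppose that $t_*<t_2$, and choose $t\in(t_1,t_2)$ with $t>t_*$. Finitely many of the above neighbourhoods cover $F\times(t-\eta,t+\eta)$ for some $\eta>0$. This gives $\cH^{n-1}(F)<\infty$, a contradiction.
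\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ell}]
The Caffarelli--Silvestre extension \cite{CS} of $u$ is a time-independent weak solution of \eqref{exprob}, and it satisfies \eqref{L2} with $\|u\|_{L^2(\Rn)}$ in place of $\|u\|$. The proofs of Theorems \ref{main} and \ref{nodal} therefore apply to it. Finally, $\sup_{B_1}|u|>0$. Indeed, by \cite[Theorem 1.2]{GSU}, if $u$ and $(-\Delta)^su$ vanish in the same nonempty open set, then $u\equiv0$.
\end{proof}

\begin{rmrk}\label{R:sharp}
We return to the original direction of time, and show that Theorem \ref{main} is sharp in two respects.

(i) Let $0\not\equiv f\in C_0^\infty(\Rn\times(-6,-5))$ be odd in $x_1$, and let $u=(H^s+1)^{-1}f$. Then \eqref{e0} holds for $t>-5$ with $V=1$. Since $H^su$ at a given time depends only on the past of $u$, we have $t_*\le-5$. By Corollary \ref{C:ucp}, $u\not\equiv0$ in $B_1\times[-1,0]$. But $u$ vanishes on $\{x_1=0\}$. Thus \eqref{holder} fails for $d=n-1$, and the dimension $n+1$ in Theorem \ref{nodal} and Corollary \ref{C:ucp} cannot be lowered.

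(ii) Let $g\not\equiv0$ be real, with $\hat g\in C_0^\infty(\Rn\setminus\{0\})$. For $0\not\equiv\varphi\in C_0^\infty(-6,-5)$ put
\[
u(\cdot,t)=\Psi(t)\,e^{(t+6)\Delta}g,\qquad\Psi(t)=\frac1{\Gamma(s)}\int_{-\infty}^t(t-\tau)^{s-1}\varphi(\tau)\,d\tau .
\]
Then $u\in\Dom(H^s)$, and $H^su=\varphi(t)e^{(t+6)\Delta}g$ vanishes for $t>-5$. We can choose $\varphi$ so that $\Psi(-\frac12)=0$. A solution with a nontrivial past can thus vanish on a whole time slice, which is why Theorems \ref{main}, \ref{remez} and \ref{nodal} involve a set of times.
\end{rmrk}

\end{document}
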